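\documentclass[12pt,a4paper]{article}
\usepackage{times,amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\ul}[1]{\underline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Finite confluent rewriting systems\\ and automatic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if $G$ is any automatic group then $G*\ZZ$ is defined by a finite
confluent string rewriting system for which the usual left-to-right reduction
algorithm halts after quadratically many steps. All left-hand sides have length
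two. Apart from the time bound, the same holds for every autostackable group.
We also show that $G*\ZZ$ has a finite confluent normalising system exactly
when $G$ is finitely presented and has a regular cross-section. Whether every
automatic group has a finite convergent system is not settled here. However, we
prove that neither the free factor nor the restriction on the order of
reductions can be removed by a construction which keeps the geometry of the
given automatic structure.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Finite convergent rewriting systems and automatic structures are the two
standard devices for computing normal forms in infinite groups. They work in
different ways. A rewriting rule sees a bounded piece of a word and must be
valid wherever that piece occurs. An automaton reads the word from its
beginning, and what it does at a given place may depend on everything to the
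left. It is an old question whether the second device can always be replaced by
the first: \emph{does every automatic group have a finite convergent
presentation?} This was asked by Otto and Kobayashi \cite{OK}. It is the first
part of Problem~91 in the RTA list \cite{RTA}, and it is Problem~2.8 in the
paper of Diekert, Duncan and Miasnikov \cite{DDM}, where several weakenings of
convergence are studied.

Earlier work is of two kinds. On the one hand, finite convergent systems have
been built for particular classes of groups from their algebraic structure.
Here one often has to pass to a free product with a free group, as Pride and
Wang \cite{PW} did for subgroups of finite index. Gray and Linton \cite{GL}
call such results \emph{stable}, and prove them for finite graphs of finitely
generated free groups and for compact three-manifold groups. On the other hand,
one may allow rules which inspect their whole left context. Brittenham,
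Hermiller and Holt \cite{BHH} call a group \emph{autostackable} if it has a
bounded regular convergent system of prefix rules, and they show that groups
with a prefix-closed automatic structure with uniqueness are autostackable.
Such systems are in general infinite, and their normal forms need not be closed
under taking factors.

We show that, stably, the left context is not needed. It suffices to use a
finite set of ordinary rules and to apply them in the ordinary order, from left
to right.

\begin{theorem}\label{th:main}
Let $G$ be an automatic group or an autostackable group. Then $G*\ZZ$ is
defined by a finite confluent string rewriting system, with distinct left-hand
sides all of length two, in which the leftmost reduction of every word
terminates. If $G$ is automatic then the leftmost reduction of a word of length
$\ell$ has $\Oh(\ell^2)$ steps.
\end{theorem}

If we ask only that each word has some terminating reduction, then the groups
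which arise can be described exactly.

\begin{theorem}\label{th:normalising}
Let $G$ be a group. Then $G*\ZZ$ is defined by a finite confluent normalising
string rewriting system if and only if $G$ is finitely presented and has a
regular cross-section.
\end{theorem}

The main point is to make the set of normal forms local. It is classical that a
regular language becomes local when its letters are labelled by states of an
automaton. But a factor of a labelled word may start in any state, so labelling
creates many new irreducible words, and each of these must be the only normal
form of its own group element. In Section~\ref{sec:local} we achieve this by
reading a word which starts in state $i$ as though it were preceded by a fixed
word $u_i$ leading to that state, and by recording $i$ in the free factor. The
rules are given in Section~\ref{sec:systems}. One consequence is that Squier's
homological obstruction \cite{Sq} does not apply to left-to-right rewriting,
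even in groups (Corollary~\ref{cor:squier}).

Theorem~\ref{th:main} falls short of an answer to the question of Otto and
Kobayashi in two respects: it adds a free factor, and it gives termination for
one order of reduction rather than for all. In Section~\ref{sec:obstructions}
we show that both are unavoidable if the new normal forms are to stay close to
the given ones. A positive answer to the original question would therefore have
to alter the automatic structure on a large scale, already for free abelian
groups.

\section{Rewriting and normal forms}\label{sec:prelim}

\subsection{Basics}

We follow the terminology of \cite{BO,DDM}. The empty word and the identity of
a group are both denoted by $1$. A rewriting system
$S\subseteq\Gamma^*\times\Gamma^*$ is \emph{normalising} if every word reduces
to some irreducible word.

Suppose that the left-hand sides of $S$ are distinct and have length two. Then
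a reducible word has a leftmost occurrence of a left-hand side, and rewriting
it is a \emph{leftmost step}. Iteration gives the \emph{leftmost reduction} of
the word. This is the reduction performed by Book's algorithm (see \cite{BO},
or \cite[Section 3.1]{DDM}), whose running time is linear in the length of the
input plus the number of steps. If $U\Rightarrow V$ is a leftmost step then so
is $UZ\Rightarrow VZ$, for every word $Z$. We use this without further mention.

\subsection{Regular cross-sections}

A \emph{regular cross-section} of a group $G$ is a regular language, over a
finite generating set, which maps bijectively onto $G$. For a word $w$ we write
$w(l)$ for its prefix of length $l$, with $w(l)=w$ if $l\geq|w|$. We use the
same notation for a word and the element it represents when no confusion can
arise.

An automatic group has a regular cross-section $K$ with the \emph{fellow
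traveller property}: if $w,w'\in K$ represent elements at bounded distance in
the word metric, then $w(l)$ and $w'(l)$ are at bounded distance, uniformly in
$l$. Moreover the word representing $g$ has length $\Oh(|g|+1)$, where $|g|$ is
the word length of $g$. See \cite[Sections 2.3 and 2.5]{ECH}.

We shall need a prefix-closed cross-section. Since we are free to change the
generating set, one can be obtained by an elementary argument.

\begin{lemma}\label{le:prefix}
Let $K$ be a regular cross-section of $G$. Then $G$ has a prefix-closed regular
cross-section $L$ over a finite inverse-closed set
$\Sigma_0\subseteq G\setminus\{1\}$. If $K$ has the fellow traveller property
and words of length $\Oh(|g|+1)$, then so has $L$.
\end{lemma}

\begin{proof}
Changing one word, we may assume $1\in K$. Take a deterministic automaton for
$K$, with partial transition function, in which every state leads to an
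accepting state. Let $N$ be the number of states. For each state $q$ fix a
shortest word $c(q)$ leading from $q$ to an accepting state, so $|c(q)|<N$.

Call a prefix $v$ of a word of $K$ \emph{marked} if $N$ divides $|v|$. In this
case put $\hat v=v\,c(q)\in K$, where $q$ is the state reached by $v$. Then $v$
is the longest marked prefix of $\hat v$. If $w\in K$ has marked prefixes
$1=v_0,v_1,\ldots,v_m$, let $\gamma(w)$ be the sequence
\[
1=\hat v_0,\ \hat v_1,\ \ldots,\ \hat v_m,\ w,
\]
where the last term is omitted if $w=\hat v_m$. Its terms are distinct words of
$K$, hence distinct elements of $G$. Its proper initial segments have the form
$\gamma(\hat v_l)$. Let $\lambda(w)$ be the word whose letters are the
quotients $g^{-1}g'\in G\setminus\{1\}$ of consecutive terms $g,g'$. Then
$L=\lambda(K)$ is prefix-closed and maps bijectively onto $G$.

The language $L$ is accepted by the following nondeterministic automaton. It
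has the old states and one new state, and all states accept. For every path
from $q$ to $q'$ with label $y$ of length $N$, there is a transition from $q$
to $q'$ labelled by the element $c(q)^{-1}y\,c(q')$. For every path from $q$ to
an accepting state with label $y\neq c(q)$ of length less than $N$, there is a
transition from $q$ to the new state labelled by $c(q)^{-1}y$. Let $\Sigma_0$
consist of the finitely many letters occurring in $L$ and their inverses.

Finally, $|\lambda(w)|\leq|w|/N+1$, and for all $l$ the element $\lambda(w)(l)$
is at distance less than $N$ from $w(lN)$. This gives the last assertion.
\end{proof}

\subsection{Stack structures}

Let $\Sigma\subseteq G\setminus\{1\}$ be a finite inverse-closed generating set
and let $L\subseteq\Sigma^*$ be a prefix-closed regular cross-section. We write
$\nf(g)$ for the word of $L$ representing $g$. Take a deterministic automaton
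for $L$ with state set $Q$, all states accepting, and partial transition
function $(q,a)\mapsto q\cdot a$. The state reached by $w\in L$ is $q(w)$.

Let $\varphi\colon Q\times\Sigma\to\Sigma^*$ be a map such that
$\varphi(q,b)=b$ in $G$. We define moves on pairs in $L\times\Sigma^*$ as
follows, where $b\in\Sigma$.
\[
\begin{array}{lll}
\text{push:} & (w,bz)\vdash(wb,z) & \text{if } wb\in L;\\
\text{pop:} & (w,bz)\vdash(w',z) & \text{if } w \text{ is the word } w'b^{-1};\\
\text{replace:} & (w,bz)\vdash(w,\varphi(q(w),b)\,z) & \text{otherwise.}
\end{array}
\]
The first two cases exclude each other, since $L$ is a prefix-closed
cross-section.

\begin{definition}
These data form a \emph{stack structure} if the sequence of moves starting at
$(w,b)$ is finite for all $w\in L$ and $b\in\Sigma$. It then ends at
$(\nf(wb),1)$. The structure is \emph{linear} if the number of moves starting
at $(\nf(g),b)$ is $\Oh(|g|+1)$.
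\end{definition}

This is a restatement of the notion introduced in \cite{BHH}. There an
autostackable structure consists of a spanning tree of the Cayley graph,
together with a path of bounded length for each directed edge outside the tree,
joining the ends of that edge. There must be no infinite sequence of edges
outside the tree each lying on the path of its predecessor. Moreover the labels
of tree paths from $1$ form a regular language $L$, and for given $b$ and $v$
the set of $w\in L$ for which the edge $(w,b)$ is assigned a path labelled $v$
is regular. The existence of such a structure does not depend on the generating
set \cite{BHS}. Taking an automaton which recognises all these finitely many
sets, we see that \emph{every autostackable group has a stack structure}.

The next proof is the ladder argument of \cite{BHH}, applied to the language of
Lemma~\ref{le:prefix}. We include it for the sake of the time bound.

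\begin{proposition}\label{pr:automatic}
Every automatic group has a linear stack structure.
\end{proposition}

\begin{proof}
Take $L\subseteq\Sigma_0^*$ from Lemma~\ref{le:prefix}. Let $D\subseteq G$ be
the set of all elements $w(l)^{-1}w'(l)$, where $l\geq0$, $w,w'\in L$ and
$w^{-1}w'\in\Sigma_0$. This set is finite and inverse-closed, and it contains
$\Sigma_0$. Put $\Sigma=D\setminus\{1\}$. Call $w,w'\in L$ \emph{close} if
$w(l)^{-1}w'(l)\in D$ for all $l$.

Let $w\in L$, $b\in\Sigma$ and $w'=\nf(wb)$. If $w$ and $w'$ are not close,
assign to $(w,b)$ a fixed word over $\Sigma_0$ representing $b$. If they are
close, let $m=\max\{|w|,|w'|\}$ and assign to $(w,b)$ the word
$\alpha^{-1}d\beta$. Here $\alpha$ and $\beta$ are the $m$-th letters of $w$
and $w'$, and $d=w(m-1)^{-1}w'(m-1)$; missing or trivial letters are omitted.

A synchronous two-tape automaton can check closeness and find
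$\alpha,d,\beta$ and $b$. By projection and complementation, for each $b$ the
set of $w$ to which a given word is assigned is regular. Hence for a suitable
automaton for $L$ the assigned word has the form $\varphi(q(w),b)$.

In the close case at most $3m$ moves are made. Indeed, unless the first move is
a push or a pop, we replace $b$, pop $\alpha$, treat $(w(m-1),d)$ by induction,
and push $\beta$. In the other case one move leads to a bounded number of
instances of the close case, at elements within bounded distance of $w$. The
bound on the lengths of the words of $L$ completes the proof.
\end{proof}

\section{Local normal forms}\label{sec:local}

In this section $G$ is an infinite group, and $\Sigma$, $L$ and $Q$ are as
above. The map $\varphi$ is not needed yet. We put $H=G*\langle t\rangle$, and
we construct a cross-section of $H$ which is defined by forbidding factors of
length two.

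\subsection{Blocks}

Call a state \emph{deep} if it is reached by infinitely many words. By pumping,
every word of $L$ of length at least $|Q|$ reaches a deep state. We name the
deep states $1,\ldots,n$, and note that $n\geq1$. For $1\leq i\leq n$ choose
$u_i\in L$ with $q(u_i)=i$ and $|u_i|\geq|Q|$, and put $s_i=|u_i|$. Put also
$u_0=1$, and choose $s_0\geq|Q|$ such that $s_0\geq|\nf(b)|$ for all
$b\in\Sigma$. For $0\leq i\leq n$ and $g\in G$ we write
\[
w_i(g)=\nf(u_ig).
\]

Our alphabet is the finite subset $\Gamma$ of $H$ which consists of
\begin{itemize}
\item the letter $t$ and the letters $T_i=t^{-i}$, for $1\leq i\leq n$;
\item the \emph{triples} $[i,g,j]=t^{-i}g\,t^{j}$, where $0\leq i,j\leq n$,
$g\in G\setminus\{1\}$ and $|w_i(g)|\leq s_i+1$.
\end{itemize}
The triple $[i,g,j]$ has \emph{start} $i$ and \emph{end} $j$. It is \emph{full}
if $|w_i(g)|=s_i+1$ and $j=q(w_i(g))$. It is \emph{forward} if $i\geq1$ and
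$w_i(g)=u_ia$ for some $a\in\Sigma$. Thus the forward triples are the $[i,a,j]$
with $i\geq 1$, $a\in\Sigma$ and $i\cdot a$ defined. Such a triple is full
exactly when $j=i\cdot a$.

A pair $XY$ of triples is \emph{linked} if $X$ is full, $Y$ is forward, and the
end of $X$ is the start of $Y$. A \emph{block} is a nonempty word of triples in
which all consecutive pairs are linked. It has the start $i$ of its first
letter and the end $j$ of its last letter. Since the inner powers of $t$
cancel, it represents $t^{-i}g\,t^j$ for some $g\in G$, which we call its
\emph{content}.

\begin{lemma}\label{le:block}
No block has content $1$. For all $0\leq i,j\leq n$ and $g\in G\setminus\{1\}$
there is exactly one block $B(i,g,j)$ with start $i$, content $g$ and end $j$.
If its last letter is a forward triple $[p,a,j]$, then $w_i(g)=w'a$ for a word
$w'$ with $q(w')=p$.
\end{lemma}

\begin{proof}
The blocks of length one correspond to the elements $g\neq1$ with
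$|w_i(g)|\leq s_i+1$. A block of length $r+1\geq2$ has the form
\[
[i,h,p_0]\,[p_0,a_1,p_1]\cdots[p_{r-1},a_r,j],
\]
where $|w_i(h)|=s_i+1$, $p_0=q(w_i(h))$, $p_k=p_{k-1}\cdot a_k$ for $0<k<r$,
and $p_{r-1}\cdot a_r$ is defined. Hence the word $w_i(h)a_1\cdots a_r$ lies in
$L$. So it is $w_i(g)$, where $g$ is the content. It is longer than $s_i+1$, so
$g\neq1$, and the block can be read off from $i$, $w_i(g)$ and $j$.

Conversely, let $|w_i(g)|>s_i+1$. The prefix of $w_i(g)$ of length $s_i+1$ lies
in $L$ and differs from $u_i$, so it is $w_i(h)$ for some $h\neq1$. This prefix
and all longer ones reach deep states. Therefore the displayed word exists and
is a block. The last assertion follows from this description, and for blocks of
length one from the definition of a forward triple.
\end{proof}

\subsection{Normal words}

\begin{definition}\label{def:allowed}
The following words of length two are \emph{allowed}, where $X$ and $Y$ denote
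triples and $1\leq i\leq n$:
\begin{enumerate}[i)]
\item $XY$, if it is linked;
\item $XY$, if exactly one of the end of $X$ and the start of $Y$ is $0$;
\item $tt$; \ $Xt$, if $X$ has end $n$; \ $tY$, if $Y$ has start $0$;
\item $T_nT_i$; \ $XT_i$, if $X$ has end $0$; \ $T_nY$, if $Y$ has nonzero
start.
\end{enumerate}
All other words of length two over $\Gamma$ are \emph{forbidden}. A word is
\emph{normal} if it has no forbidden factor.
\end{definition}

\begin{proposition}\label{pr:normal}
Every $h\in H$ is represented by exactly one normal word $N(h)$.
\end{proposition}

\begin{proof}
The normal words without triples are the words $t^m$ and $T_n^mT_i$, with
$m\geq0$ and $1\leq i\leq n$. They represent each power of $t$ once.

Any other normal word factorises uniquely as $F_0B_1F_1\cdots B_rF_r$, where
$r\geq1$, the $B_k=B(i_k,g_k,j_k)$ are maximal blocks, and the $F_k$ contain no
triples. It represents
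\[
t^{e_0}g_1t^{e_1}\cdots g_rt^{e_r},\qquad\text{where }\
t^{e_k}=t^{j_k}F_k\,t^{-i_{k+1}}
\]
and $j_0=i_{r+1}=0$. By Definition~\ref{def:allowed} the possibilities are
exactly those in the following table, and they may be chosen independently for
different $k$. In the table $m\geq0$ and $1\leq i,j\leq n$.
\[
\begin{array}{l|c|c|c}
 & e_k<0 & e_k=0 & e_k>0\\ \hline
(F_0,i_1) & (T_n^m,i) & (1,0) & (t^{m+1},0)\\
(j_k,F_k,i_{k+1}),\ 0<k<r & (0,T_n^m,i) & \text{none}
   & (j,1,0),\ (n,t^{m+1},0)\\
(j_r,F_r) & (0,T_n^mT_i) & (0,1) & (j,1),\ (n,t^{m+1})
\end{array}
\]
Each integer occurs once as an exponent in the first row and once in the last
row. Each nonzero integer occurs once in the middle row. The result follows
from Lemma~\ref{le:block} and the normal form theorem for free products.
\end{proof}

Every element of $H$ can be written uniquely as $fg$, where $g\in G$ and either
$f=1$ or the last syllable of $f$ is a power $t^e\neq1$. If $f\neq 1$ and $e<0$,
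let $i(f)$ be the number in $\{1,\ldots,n\}$ congruent to $-e$ modulo $n$.
Otherwise let $i(f)=0$. The table shows that there is a word $V_f$, depending
only on $f$, such that with $i=i(f)$ we have
\begin{equation}\label{eq:last}
N(fg)=V_f\,N(t^{-i}g),\qquad
N(t^{-i}g)=
\begin{cases}
B(i,g,0) & \text{if } g\neq1,\\
T_i & \text{if } g=1,
\end{cases}
\end{equation}
where $T_0$ stands for the empty word.

\section{Finite confluent systems}\label{sec:systems}

If $G$ is finite, then its multiplication table together with the rules
$tt^{-1}\to1$ and $t^{-1}t\to1$ is a system with all the properties claimed in
Theorems~\ref{th:main} and~\ref{th:normalising}. So we continue to assume that
$G$ is infinite.

\subsection{Leftmost reduction}

Suppose that $G$ has a stack structure. For $b\in\Sigma$ the triple
$\ul b=[0,b,0]$ belongs to $\Gamma$, by the choice of $s_0$. We extend
underlining to words letter by letter. The letters $t$, $T_1$ and $\ul b$ are
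called \emph{elementary}. For every other letter $Y$ we fix a word $E(Y)$ in
elementary letters which represents $Y$, taking $E(T_i)=T_1^{\,i}$.

The system $S$ has one rule for each forbidden word $XY$.
\begin{enumerate}[(R1)]
\item If $Y$ is not elementary, the rule is $XY\to X\,E(Y)$.
\item If $X=[p,a,0]$ is forward, $Y=\ul b$ with $b\neq a^{-1}$, and
$(p\cdot a)\cdot b$ is undefined, the rule is
$XY\to X\,\ul{\varphi(p\cdot a,b)}$.
\item In all other cases the rule is $XY\to N(XY)$.
\end{enumerate}
Thus $S$ is finite, its rules hold in $H$, and its irreducible words are the
normal words.

\begin{lemma}\label{le:t}
Let $W$ be normal and $Y\in\{t,T_1\}$. Then $WY$ is normal or becomes normal
after one leftmost step.
\end{lemma}

\begin{proof}
Only the last two letters can form a forbidden word. The rules in question are
\[
\begin{array}{lll}
T_i\,t\to T_{i-1}, & [i,g,j]\,t\to[i,g,j+1]\quad(j<n), &\\[2pt]
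T_iT_1\to T_{i+1}\quad(i<n),\quad & [i,g,j]\,T_1\to[i,g,j-1]\quad(j>0),\quad
  & t\,T_1\to1.
\end{array}
\]
Each of them deletes the last letter of $W$, or changes its index, or changes
its end. Whether a word of length two is allowed does not depend on the index
or the end of its second letter. So the result is normal.
\end{proof}

The next lemma is the heart of the matter. It says that leftmost reduction
imitates the stack structure, started at $u_ig$ in place of $g$.

\begin{lemma}\label{le:b}
Let $fg$ and $i=i(f)$ be as in \eqref{eq:last}, and let $b\in\Sigma$. Suppose
that the stack structure makes $m$ moves when started at $(w_i(g),b)$. Then
leftmost reduction takes $N(fg)\,\ul b$ to $N(fgb)$ in at most $(n+2)m$ steps.
\end{lemma}

\begin{proof}
We use induction on $m\geq1$. By Proposition~\ref{pr:normal} it is enough to
reach some normal word. Only the last two letters of $N(fg)\ul b$ can form a
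forbidden word.

If $N(t^{-i}g)$ is empty, then $i=0$, $g=1$ and $V_f\,\ul b=N(fb)$. Suppose next
that $N(t^{-i}g)$ is a single letter $X$. Then $X$ is $T_i$ or a triple with
end $0$, so $X\ul b$ is forbidden. If its rule has type (R3), one step gives
$V_f\,N(t^{-i}gb)$, which is $N(fgb)$ by \eqref{eq:last}.

In all remaining cases $g\neq1$ and the last letter of $B(i,g,0)$ is a forward
triple $X=[p,a,0]$. Put $w=w_i(g)$. By Lemma~\ref{le:block} the word $w$ ends in
$a$ and $q(w)=p\cdot a$. So the letters $X$ and $\ul b$ determine the first move
from $(w,b)$. We consider the three kinds of move.

\emph{Push.} Here $(p\cdot a)\cdot b$ is defined, so $u_pab\in L$. The rule has
type (R3) and reads
\[
[p,a,0]\,\ul b\ \to\ [p,a,p\cdot a]\,[p\cdot a,b,0].
\]
Its application makes the last block one letter longer, and the result is
normal.

\emph{Pop.} Here $b=a^{-1}$, and the rule is $[p,a,0]\,\ul b\to T_p$, again of
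type (R3). We obtain $W'T_p$, where $W'$ is $N(fg)$ without its last letter. If
this word is not normal, then at most one further step gives $W'T_1^{\,p}$. By
Lemma~\ref{le:t} at most $p$ more steps give a normal word. The total is at
most $n+2$.

\emph{Replace.} The rule has type (R2). One step gives
$N(fg)\,\ul{b_1}\cdots\ul{b_r}$, where $\varphi(q(w),b)=b_1\cdots b_r$. The
remaining $m-1$ moves of the stack structure split into $r$ consecutive groups.
The $k$-th group consists of the moves made when starting at
$(w_i(gb_1\cdots b_{k-1}),b_k)$. We apply the induction hypothesis to these in
turn, always with the same $f$. This leads to $N(fgb)$ in at most $(n+2)(m-1)$
further steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Section~\ref{sec:prelim} the group $G$ has a stack structure, which may be
taken linear if $G$ is automatic. Let $W$ be normal and $Y\in\Gamma$. If $Y$ is
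elementary, the leftmost reduction of $WY$ terminates by Lemmas~\ref{le:t}
and~\ref{le:b}. If $Y$ is not elementary and $WY$ is not normal, one leftmost
step gives $W\,E(Y)$, and the two lemmas apply to the letters of $E(Y)$ in turn.
By induction on length, the leftmost reduction of any $U\in\Gamma^*$ terminates,
necessarily at $N(U)$.

Words which are equal in $H$ therefore have a common descendant. As the rules
hold in $H$, it follows that $S$ is confluent and that $\Gamma^*/S\cong H$.

Suppose that the stack structure is linear and $|U|=\ell$. The two lemmas are
invoked $\Oh(\ell)$ times in the argument above. Each time the element $fg$ has
word length $\Oh(\ell)$ in $H$, so $u_ig$ has word length $\Oh(\ell)$ in $G$.
Hence each invocation accounts for $\Oh(\ell)$ steps.
\end{proof}

Squier \cite{Sq} proved that a group with a finite convergent system is of type
$FP_3$. For this conclusion it is essential that all reductions terminate.

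\begin{corollary}\label{cor:squier}
There is a group which is not of type $FP_3$ and which is defined by a finite
confluent rewriting system with terminating leftmost reduction.
\end{corollary}

\begin{proof}
Brittenham, Hermiller and Johnson \cite{BHJ} showed that Stallings' finitely
presented group $G$, which is not of type $FP_3$, is autostackable. Since $G$
is a retract of $G*\ZZ$, the latter is not of type $FP_3$ either. Now apply
Theorem~\ref{th:main}.
\end{proof}

\subsection{Normalising systems}

\begin{proof}[Proof of Theorem~\ref{th:normalising}]
Suppose that $G*\ZZ$ has a finite confluent normalising system. Then it is
finitely presented, and the irreducible words form a regular cross-section.
Both properties pass to free factors; for the second see \cite[page 2]{Bod}.

Conversely, let $G$ be finitely presented with a regular cross-section. Take
$\Sigma=\Sigma_0$ and $L$ from Lemma~\ref{le:prefix}, and construct $\Gamma$ as
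in Section~\ref{sec:local}. Choose a finite set $R$ of nonempty words,
containing all $b^{-1}b$, such that $G=\Sigma^*/\{r=1\mid r\in R\}$. Keep the
rules (R1) and (R3), and in place of (R2) take
\[
X\,\ul b\to X\,\ul r\,\ul b,\qquad \ul r\to1,
\]
for all $r\in R$, $b\in\Sigma$ and all triples $X$ with end $0$. Since
$1\notin\Sigma$, each $r$ has length at least two, so $\ul r$ has a forbidden
factor. Hence the irreducible words are still the normal words.

As before, it suffices to reduce $N(fg)\,\ul b$ to a normal word. The proof of
Lemma~\ref{le:b} does this without (R2) in every case but the last, and in
particular whenever the move from $(w_i(g),b)$ is a push or a pop. In the last
case $W=N(fg)$ ends with a triple whose end is $0$. In a word
$W\,\ul z\,\ul b$ the new rules allow us to insert or delete a relator at any
position of $z$. So $W\ul b$ reduces to $W\ul z\,\ul b$ for every word $z$ which
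is trivial in $G$.

Put $w=w_i(g)$ and $w'=w_i(gb)$, take $z=w^{-1}w'b^{-1}$, and then delete the
final $\ul{b^{-1}b}$. We arrive at $W\,\ul{w^{-1}w'}$. The moves starting at
$(w,w^{-1}w')$ are $|w|$ pops followed by $|w'|$ pushes, so this word reduces to
a normal word.
\end{proof}

\section{Two obstructions}\label{sec:obstructions}

Two paths \emph{$\kappa$-track} each other if they can be traversed
simultaneously, with pauses but without going back, while staying at distance
at most $\kappa$. Let $K$ be a cross-section of $G$. We extend it to
$G*\langle t\rangle$ by writing each syllable as a word of $K$ or as a power of
$t^{\pm1}$. A rewriting system over a finite alphabet, for $G$ or for
$G*\langle t\rangle$, \emph{follows} $K$ if there is a $\kappa$ such that the
path of every irreducible word $\kappa$-tracks the path of the $K$-word for the
same element.

Apart from a bounded initial part, a block $B(i,g,j)$ runs along the path of
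$\nf(u_ig)$, translated by $t^{-i}u_i^{-1}$. So if $K$ is an automatic
cross-section of an abelian group, the system of Theorem~\ref{th:main} follows
$K$. We now show that, among systems following $K$, that theorem cannot be
improved in either of the two respects mentioned in the introduction.

\subsection{Termination}

We use the description of automatic structures on $\ZZ^d$ by ordered
triangulations, which is due to Neumann and Shapiro \cite{NS}. Call a rational
cone \emph{smooth} if it is spanned by part of a basis of $\ZZ^d$. We need two
standard facts. Every rational fan is contained in a complete rational fan
\cite{EI}. Every rational fan has a refinement by smooth cones which retains
all its smooth cones \cite[Theorem 11.1.9]{CLS}.

\begin{theorem}\label{th:noterm}
There is an automatic cross-section $K$ of $\ZZ^4$ which is not followed by any
convergent rewriting system for $\ZZ^4$ or for $\ZZ^4*\ZZ$, even one with
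infinitely many rules.
\end{theorem}

\begin{proof}
Let $x,y,x',y'$ be a basis of $\ZZ^4$, written additively. Define
$z_1,\ldots,z_4$ by
\begin{equation}\label{eq:cones}
\begin{aligned}
x+y&=z_1+4x', & x'+y&=4y'+z_2,\\
x'+y'&=z_3+4x, & x+y'&=4y+z_4.
\end{aligned}
\end{equation}
The cones spanned by $\{z_1,x'\}$, $\{y',z_2\}$, $\{z_3,x\}$ and $\{y,z_4\}$ are
smooth. Any two of them span $\RR^4$, so they meet only in $0$. Hence they
belong to a complete fan of smooth cones. By stellar subdivision at $x+x'$ and
$y+y'$, if necessary, we arrange that no cone contains both $x$ and $x'$, or
both $y$ and $y'$.

Let $A$ be the set of primitive vectors on the rays of the fan. Order $A$ so
that $y,y'$ come first and $x,x'$ come last. Each $g\in\ZZ^4$ is uniquely a sum
$\sum_{v\in A}m_v(g)\,v$, with non-negative integer coefficients, whose support
spans a cone of the fan. Let $K$ consist of the words $\prod_v v^{m_v(g)}$, with
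the factors in the given order. This is a regular cross-section. The functions
$m_v$ are continuous and piecewise linear on $\RR^4$, hence Lipschitz, so $K$
has the fellow traveller property. A word of $K$ which contains $x$ or $x'$
ends with the corresponding power. One which contains $y$ or $y'$ begins with
the corresponding power.

Suppose that a convergent system follows $K$, with constant $\kappa$. Let $\pi$
be the map from $\ZZ^4*\ZZ$ to $\ZZ^4$ which sends an element to its first
syllable if that lies in $\ZZ^4$, and to $0$ otherwise. It does not increase
distances. So the image under $\pi$ of the irreducible path between any two
points $p,q$ $\kappa$-tracks the $K$-path from $\pi(p)$ to $\pi(q)$. Call a path
a \emph{$v$-arm of length $s$} if its image $\kappa$-tracks some path labelled
$v^s$. A \emph{$(v,v')$-corner} is a $v$-arm of length $2s$ followed immediately
by a $v'$-arm of length $2s$. Here $s$ is a large fixed integer.

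Let $C$ bound the change in every $m_v$ over distances at most $4\kappa$, and
assume $s\geq C$. Consider a word whose path contains an $(x,y)$-corner. Let $p$
and $q$ be vertices corresponding to the midpoints of the two arms. Then
$\pi(q)-\pi(p)$ is within $4\kappa$ of $s(x+y)$. By \eqref{eq:cones} its $K$-word
ends with a power of $x'$ of exponent at least $4s-C$. Reduce the factor between
$p$ and $q$ to its irreducible form. For large $s$ this takes at least one step,
since the image of the old factor stays near a plane parallel to $x$ and $y$,
and that of the new factor does not.

Now an $x'$-arm of length $4s-C$ ends at $q$, and a $y$-arm of length $s$ starts
there. Let $p'$ correspond to the point $s$ steps before the end of the first,
and let $q'$ be the end of the second. Then $\pi(q')-\pi(p')$ is within $4\kappa$
of $s(x'+y)$. Its $K$-word begins with a power of $y'$ of exponent at least
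$4s-C$. Reduce the factor between $p'$ and $q'$ to its irreducible form. Then an
$x'$-arm of length $3s-C\geq2s$ ends at $p'$, and a $y'$-arm of length
$4s-C\geq 2s$ starts there. So the new word contains an $(x',y')$-corner.

In the same way, the second line of \eqref{eq:cones} leads from an
$(x',y')$-corner to an $(x,y)$-corner. The product of the irreducible words for
$2sx$ and $2sy$ contains an $(x,y)$-corner, so it has an infinite reduction.
This contradicts termination.
\end{proof}

\subsection{The free factor}

\begin{theorem}\label{th:nofree}
Let $a,b$ be a basis of $\ZZ^2$ and $c=-a-b$. The automatic cross-section
$K=a^*b^*\cup b^*c^*\cup a^*c^*$ is not followed by any finite confluent
normalising system for $\ZZ^2$.
\end{theorem}

\begin{proof}
The language $K$ comes from an ordered fan as in the previous proof, so it is an
automatic cross-section. Suppose that such a system exists, with tracking
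constant $\kappa$ and left-hand sides of length at most $k$. Let $M$ be large,
and let $U$ be the irreducible word for $M(a+b)$. It tracks $a^Mb^M$.

Match the points of the segment $b^M$, in order, with vertices of the path of
$U$. By the pigeonhole principle, two of these vertices have the same offset
from their matched points and are followed by the same $k$ letters. Hence
$U=U_1\omega U_2$, where $\omega$ represents $mb$ with $m>0$, and $\omega U_2$
and $U_2$ begin with the same $k$ letters. For $r\geq1$ every factor of
$U_1\omega^rU_2$ of length at most $k$ occurs in $U$, so this word is
irreducible. In the same way the irreducible word for $M(b+c)$ has the form
$V_1\omega'V_2$, where $\omega'$ represents $m'b$ with $m'>0$, and all the words
$V_1\omega'^{\,r}V_2$ with $r\geq 1$ are irreducible.

The words $\omega^{m'}$ and $\omega'^{\,m}$ are irreducible and represent the
same element. So they are the same word $\zeta$. For $r\geq k$ the word
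$U_1\zeta^rV_2$ is irreducible, since each of its factors of length at most $k$
lies in $U_1\zeta^r$ or in $\zeta^rV_2$.

The element $U_1$ is within $\kappa$ of $Ma+\ZZ b$, and $V_2$ is within $\kappa$
of $Mc+\ZZ b$. For large $r$, therefore, $U_1\zeta^rV_2$ represents an element
within $2\kappa$ of a positive multiple of $b$. The $K$-path of such an element
stays within a distance of $\ZZ b$ which is independent of $M$. But the path of
$U_1\zeta^rV_2$ passes within $\kappa$ of $Ma+\ZZ b$. For large $M$ this is a
contradiction.
\end{proof}

Of course $\ZZ^2$ and $\ZZ^4$ have finite convergent systems with other normal
forms. The examples suggest two questions which lie between
Theorem~\ref{th:main} and the question of Otto and Kobayashi.

\begin{problem}
Is every automatic group itself defined by a finite confluent normalising
system?
\end{problem}

\begin{problem}
Does $G*\ZZ$ have a finite convergent system whenever $G$ is shortlex automatic?
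\end{problem}

\end{document}
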